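\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}

\title{The optimal genus gap for curves in $k$-gonal Jacobians}
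\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest geometric genus $p>g$ of a curve in the Jacobian of a very generic $k$-gonal curve of genus $g\geq 50^3k^5$. It is $2g-2$ for $k=2$, $3g-1$ for $k=3$, and $(k-2)g+\binom{k-2}{2}$ for $k\geq4$. It follows that, in large genus, Marcucci's gap theorem holds on every gonality stratum, and that its bound is attained only on the hyperelliptic one.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the geometric genera of the irreducible curves contained in the Jacobian $J(C)$ of a smooth complex curve of genus $g$. If $J(C)$ is simple, the smallest one is $g$. It is attained by the translates of the multiples $nC$, $n\neq0$, of the Abel--Jacobi curve, which we call \emph{standard} curves. For $C$ very generic in $M_g$ and $g\geq4$, Bardelli and Pirola \cite{BP} showed that every curve of genus $g$ on $J(C)$ is birational to $C$. Marcucci \cite{Ma}, settling a conjecture of \cite{NP1}, showed that no genus strictly between $g$ and $2g-2$ occurs. The first of these results has since been extended to very generic hyperelliptic and $k$-gonal curves (see \cite{NP2,dGFS}, and also \cite{LM}).

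We extend the second result to $k$-gonal curves, and we replace $2g-2$ by the optimal bound. Set
\[
p_2(g)=2g-2,\qquad p_3(g)=3g-1,\qquad p_k(g)=(k-2)g+\binom{k-2}{2}\quad(k\geq4).
\]

\begin{theoA}
Let $k\geq2$ and let $C$ be a very generic $k$-gonal curve of genus $g\geq50^3k^5$. Then the smallest geometric genus of a non-standard curve on $J(C)$ is exactly $p_k(g)$.
\end{theoA}

The curves of genus $p_k(g)$ are identified, up to birational equivalence, in Theorem \ref{teo:main}. By specialization we obtain Marcucci's statement under a much weaker genericity assumption, which covers all gonalities and $M_g$ itself.

\begin{theoB}
Let $g\geq50^3\cdot3^5$ and let $Z\subset M_g$ be either the hyperelliptic locus or an irreducible closed subvariety containing the trigonal locus. If $C$ is very generic in $Z$, every curve on $J(C)$ has geometric genus $g$ or at least $2g-2$. The value $2g-2$ occurs if and only if $Z$ is the hyperelliptic locus.
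\end{theoB}

The gap above $g$ is the first of a long sequence, since all genera up to the order of $g^{3/2}$ are close to multiples of $g$.

\begin{theoC}
Let $C$ be a very generic $k$-gonal curve of genus $g$ and let $p\leq(g/50k)^{3/2}$ be the geometric genus of a curve on $J(C)$. Then there is a positive integer $M\leq 6p/(5g)$ such that $|p-Mg|\leq3k^2M^2$.
\end{theoC}

The proof of Theorems A and C is infinitesimal and has three parts. Two points of a curve $D\subset J(C)$ differ by a normal function on a covering of the Hurwitz space. We attach a rank to its infinitesimal invariant and show that this rank is at most $2g(D)^{2/3}+1$ (Section \ref{subsec:bound}). Next we prove that a normal function of small rank is, up to a multiple, a divisor supported on few fibres of the $g^1_k$ (Section \ref{subsec:small}). Thus $D$ comes from a correspondence with $\PP^1$, and its genus can be estimated by counting ramification points (Section \ref{sec:main}).

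Several ingredients come from earlier work. The liftings of one-forms that we use are those of the adjoint construction of Collino and Pirola \cite{CP,Pi}. Taking traces of forms along a pencil goes back to Mumford \cite{Mu}; see \cite{Vo} for its use on abelian varieties. Lemma \ref{lem:bundle} is in the spirit of \cite{PR}, and the lower bound in Proposition \ref{prop:genus} follows the variational method of Clemens \cite{Cl}. The treatment of self-correspondences in Section \ref{subsec:conclusion} is close to \cite{LM}. We also use the Ax--Schanuel theorem of \cite{BCFN}.

The constants have not been optimized. We do not determine the optimal bound when $k$ is large with respect to $g$, and in particular not for a very generic point of $M_g$ (see Section \ref{subsec:remarks}).

\section{Notations and preliminaries}

A \emph{very generic} point of a complex variety is a point outside a countable union of proper closed subvarieties. We write $g(D)$ for the geometric genus of a curve and $\gon(D)$ for its gonality. The hypotheses of Theorems A and C imply $g\geq(50k)^3$ (for Theorem C because $J(C)$ is simple, so that $p\geq g$). We assume this inequality from now on, and set
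\[
b=2g+2k-2,\qquad h=\lfloor g/(k-1)\rfloor .
\]

A very generic $k$-gonal curve is a simply branched covering $f\colon C\to\PP^1$ of degree $k$ whose $b$ branch points are algebraically independent over $\QQ$. Let $\KK$ be an algebraic closure of $\CC(t_1,\dots,t_b)$. There is an isomorphism of fields $\CC\simeq\KK$ taking the branch points to $t_1,\dots,t_b$. Since Theorems A and C are algebraic statements, we may regard $f$ as a covering over $\KK$ branched at the $t_i$. Any finite collection of objects defined over $\KK$ extends to families over a smooth irreducible complex variety $B$, \'etale over $\mathbb A^b$. We shrink $B$ and replace it by \'etale coverings when needed, and we use the same letters for the fibres at a point $o\in B$.

Let $t$ be the coordinate of $\PP^1$, viewed also as a function on $C$. Set $W=H^0(\omega_C)$ and let $E$ be the kernel of the trace $f_*\omega_C\to\omega_{\PP^1}$. Then $f_*\omega_C=E\oplus\omega_{\PP^1}$ and $W=H^0(E)$. Over an unbranched point $s\neq\infty$, the fibre $E_s$ consists of the functions on $f^{-1}(s)$ with sum zero, the value of $\alpha\in W$ being $\alpha/dt$. Let $c_i\in C$ be the ramification point over $t_i$. We denote by $v_i\in W^*$ the evaluation $\alpha\mapsto\alpha(c_i)$ in the local coordinate $z=\sqrt{t-t_i}$.

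\begin{lem}\label{lem:generic}
\begin{enumerate}
\item The bundle $E$ is a sum of line bundles of degree at least $h-1$. Hence $W\to H^0(E|_A)$ is surjective for every effective divisor $A$ of degree at most $h$.
\item Any $g$ of the vectors $v_1,\dots,v_b$ are linearly independent.
\item A very generic point of $B$ is Hodge generic, that is, it has Mumford--Tate group $\GSp_{2g}$. In particular $\End J(C)=\ZZ$. If an irreducible subvariety of $B$ of dimension greater than $3$ contains a Hodge generic point, then the monodromy of $H^1(C)$ on its smooth locus is Zariski dense in $\Sp_{2g}$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is Ballico's theorem \cite{Ba} that $\dim|j\,g^1_k|=j$ for $j\leq h$, combined with Riemann--Roch.

As $b>2g-2$, the $v_i$ span $W^*$, so some $g$ of them are independent. Thus (2) follows from the irreducibility of the Hurwitz space with ordered branch points, which is seen as follows. By the theorem of Clebsch, the braid group acts transitively on the simply branched coverings. One of them has monodromy
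\[
(12),\dots,(12),(23),(23),\dots,(k-1\;k),(k-1\;k).
\]
This tuple is fixed by the cube of each standard generator of the braid group. Its stabilizer therefore surjects onto $S_b$, and the pure braid group is transitive too.

The first part of (3) holds for hyperelliptic curves by \cite{AC}, and these lie in the closure of the $k$-gonal locus. By the Castelnuovo--Severi inequality the pencil is unique, so the fibres of $B\to M_g$ have dimension $3$. On a subvariety of larger dimension the period map is non-constant and the monodromy is infinite. The identity component of its Zariski closure is normal in the derived generic Mumford--Tate group \cite{An}, hence equal to $\Sp_{2g}$.
\end{proof}

We shrink $B$ so that (1) and (2) hold at each of its points.

\begin{cor}\label{cor:fibres}
Let $\gamma_l\colon\Gamma\to C$ be non-constant maps from a smooth projective curve, such that there are at most $h$ distinct functions among the $t\circ\gamma_l$. Let $n_l$ be integers such that the class of $\sum n_l\gamma_l(x)$ in $\Pic(C)$ does not depend on $x\in\Gamma$. Then, for generic $x$, this divisor is a linear combination of fibres of $f$.
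\end{cor}

\begin{proof}
We have $\sum n_l\gamma_l^*\alpha=0$ for all $\alpha\in W$. Evaluate at a generic $x$. By Lemma \ref{lem:generic}(1), the values of $\alpha/dt$ on the fibres involved are arbitrary, apart from having sum zero on each fibre. So the coefficients of the divisor are constant on each fibre.
\end{proof}

We need the following case of the Ax--Schanuel theorem.

\begin{theorem}[{\cite[Theorem A]{BCFN}}]\label{teo:AS}
Let $G$ be a semisimple complex group and let $\m P\to Y$ be an algebraic principal $G$-bundle with a flat algebraic connection whose monodromy is Zariski dense. Let $V\subset\m P$ be an irreducible algebraic subvariety, and let $\m V\subset V$ be an irreducible analytic germ contained in a horizontal leaf. If $\dim V<\dim\m V+\dim G$, then the projection of $\m V$ lies in an irreducible subvariety of $Y$ on which the monodromy is not Zariski dense.
\end{theorem}

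\subsection{Curves attached to the pencil}\label{subsec:examples}
A \emph{weight} is a vector $w\in\ZZ^k$ whose entries are not all equal. Let $C_w$ be the quotient of the Galois closure of $f$ by the stabilizer of $w$ in $S_k$. A generic point of $C_w$ is a fibre of $f$ together with a distribution $c\mapsto w(c)$ of the entries of $w$ over its points. We call $w$ \emph{simple} if $k-1$ of its entries are equal; in this case $C_w\simeq C$.

The map $C_w\to\PP^1$ has ramification indices at most $2$. Let $n_w$ be its degree and let $m_w$ be the number of ramification points over each $t_i$. Then $2m_w/n_w$ is the proportion of pairs of entries of $w$ that are different, which is at least $2/k$. Thus
\begin{equation}\label{eq:Cw}
2g(C_w)-2=m_wb-2n_w,\qquad n_w\leq km_w .
\end{equation}
For $\alpha\in W$, consider the rational function $\alpha_w=\sum_cw(c)\,(\alpha/dt)(c)$ on $C_w$. The form $\alpha_w\,dt$ is holomorphic.

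\begin{lem}\label{lem:bpf}
For $0\leq j<h$, the forms $\alpha_w\,dt$ with $\alpha\in H^0(E(-j\infty))$ generate the line bundle $\omega_{C_w}\otimes\m O_{\PP^1}(-j\infty)$.
\end{lem}

\begin{proof}
The bundle $E(-j\infty)$ is globally generated. Over an unbranched point it is enough to observe that $w$ is not orthogonal to all vectors with sum zero. Consider a point over $t_i$, and let $w',w''$ be the entries on the two sheets that meet at $c_i$. If $w'\neq w''$, then $z$ is a local coordinate and the form has value $\pm(w'-w'')\alpha(c_i)\,dz$. If $w'=w''$, then $t$ is a local coordinate, and we argue as in the unbranched case after adding the values of $\alpha/dt$ on the two sheets.
\end{proof}

For $k\geq4$ let $X=C_{(1,1,0,\dots,0)}$ be the curve of pairs of points in a fibre; for $k=4$ it is the curve of Recillas \cite{Re}. Here $n_w=\binom k2$ and $m_w=k-2$, so that $g(X)=p_k(g)$.

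For $k\geq 2$ and an involution $\sigma\neq\mathrm{id}$ of $\PP^1$, let $X_\sigma$ be the normalization of the curve of unordered pairs $\{c,c'\}$ with $f(c')=\sigma f(c)$. Let $j(\sigma)$ be the number of pairs of distinct branch points exchanged by $\sigma$. Since the $t_i$ are algebraically independent, $j(\sigma)\leq2$, and the value $2$ is attained.

\begin{lem}\label{lem:sigma}
The curve $X_\sigma$ is irreducible, of genus $kg+\binom{k-1}{2}-j(\sigma)$.
\end{lem}

\begin{proof}
The monodromy group of the fibre product of $f$ and $\sigma f$ surjects onto both factors of $S_k\times S_k$. It contains a transposition of the first factor, because some $\sigma(t_i)$ is not a branch point. Hence it is the whole group, and $X_\sigma$ is irreducible.

The map $X_\sigma\to\PP^1/\sigma$ has degree $k^2$. A free orbit of $\sigma$ contributes $k$ to its ramification if it contains one branch point, and $2k-2$ if it contains two. Each of the two fixed points contributes $\binom k2$, or $\binom k2+k$ if it is a branch point. Therefore $2g(X_\sigma)-2=-2k^2+k(k-1)+kb-2j(\sigma)$.
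\end{proof}

The map $\{c,c'\}\mapsto c+c'$ sends $X$ and $X_\sigma$ birationally onto curves in $J(C)$. Hence \emph{$J(C)$ contains a curve of geometric genus $p_k(g)$ for every $k\geq2$}.

\section{Normal functions}

Let $T=\bigoplus\KK\partial_i$, where $\partial_i=\partial/\partial t_i$. A derivation $\xi=\sum\xi_i\partial_i$ extends to $\KK(C)$ by $\xi(t)=0$, and to rational forms by $\xi(F\,dt)=\xi(F)\,dt$. It commutes with $d$ and with residues. It induces the Gauss--Manin connection $\nabla$ on the space $H=H^1_{dR}(C)$ of forms without residues modulo exact forms. The pairing
\[
\langle\psi,\alpha\rangle=\sum_{c\in C}\Res_c\Big(\psi\int\alpha\Big),\qquad\psi\in H,\ \alpha\in W,
\]
identifies $H/W$ with $W^*$. For two rational forms we set $\psi\cdot\alpha=\Tr(\psi\alpha/dt^2)\in\KK(t)$.

Suppose that $\xi$ kills the residues of a rational form $\psi$, and that $\alpha\in W$ vanishes to order at least $m+1$ wherever $\psi$ has a pole of order $m>0$. Then
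\begin{equation}\label{eq:var}
\langle\xi\psi,\alpha\rangle=\sum_i\xi_i\Res_{t_i}(\psi\cdot\alpha)\,dt .
\end{equation}
Indeed, $\xi$ raises the order of a pole by at most $2$, so the poles of $\psi$ contribute to neither side. If $c_i$ is not a pole, the identity $\xi z=-\xi_i/2z$ shows that it contributes $\frac12\xi_i\psi(c_i)\alpha(c_i)$ to both sides. The same formula holds for tangent vectors $\xi$ at points of $B$. In particular, for $\beta\in W$, the image of $\nabla_\xi\beta$ in $W^*$ is
\begin{equation}\label{eq:theta}
\theta_\xi(\beta)=\tfrac12\sum_i\xi_i\,\beta(c_i)\,v_i .
\end{equation}

We say that two subspaces $T'\subset T$ and $U\subset W$ form a \emph{null pair} if $\theta_\xi(U)=0$ for all $\xi\in T'$. We use this term both over $\KK$ and at a point of $B$. For $s\notin\{t_1,\dots,t_b,\infty\}$ set
\[
\xi_s=\sum_i\frac{\partial_i}{s-t_i}.
\]
For $\alpha,\beta\in W$, the function $\beta\cdot\alpha$ vanishes at $\infty$ and has at most simple poles, at the $t_i$. So $\theta_{\xi_s}(\beta)(\alpha)=(\beta\cdot\alpha)(s)$. It follows that
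\begin{equation}\label{eq:null}
T'=\langle\xi_{s_1},\dots,\xi_{s_j}\rangle,\qquad U=H^0(E(-s_1-\dots-s_j))
\end{equation}
is a null pair.

Given $\nu\in J(C)(\KK)$, choose a divisor $\sum n_lx_l$ representing it, and a form $\psi$ whose only poles are simple, at the $x_l$, with residues $n_l$. Put $\Theta_\nu(\xi)=[\xi\psi]\in H$. This is an algebraic $H$-valued one-form on $B$. It is closed, being locally the differential of the periods of $\psi$.

\begin{defin}
The \emph{rank} $\rk(\nu)$ is the maximum, over all null pairs $(T',U)$, of the rank of the bilinear form $\langle\Theta_\nu(\xi),\alpha\rangle$ on $T'\times U$.
\end{defin}

This bilinear form is a restriction of the Griffiths infinitesimal invariant, and it does not depend on the choices. To see this, let $(T',U)$ be a null pair at $o\in B$. Each $\alpha\in U$ extends to a local holomorphic section of the Hodge bundle with $\nabla_\xi\alpha=0$ at $o$ for all $\xi\in T'$; we always choose such an extension. Differentiating the reciprocity law for $\psi$ and $\alpha$ gives
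\begin{equation}\label{eq:AJ}
\langle\Theta_\nu(\xi),\alpha\rangle=\xi\Big(\int_0^\nu\alpha\Big),\qquad\xi\in T',\ \alpha\in U.
\end{equation}

\subsection{The rank along a curve}\label{subsec:bound}
Let $D$ be a smooth projective curve of genus $p\geq1$ over $\KK$, and let $u\colon D\to J(C)$ be a morphism. Extend $D$ to a family $\m D\to B$. We may assume that all fibres have gonality $\gon(D)$, and that a pencil of this degree extends to a finite map $q\colon\m D\to\PP^1\times B$.

Fix $o\in B$ and a null pair $(T',U)$ at $o$. Let $B'\subset B$ be a germ of submanifold at $o$ with tangent space $T'$. Let $\m E$ be the restriction to the fibre $D$ over $o$ of the cotangent bundle of $\m D|_{B'}$, so that
\[
0\to T'^*\otimes\m O_D\to\m E\to\omega_D\to0 .
\]
For $\alpha\in U$, integrate $u^*\alpha$ along the fibres, starting from a fixed section. We get a multivalued function on $\m D|_{B'}$ whose branches differ by periods of $\alpha$. These are stationary at $o$, so the differential of the function defines a section $\tilde\alpha\in H^0(D,\m E)$ lifting $u^*\alpha$. A germ of section $x\colon B'\to\m D$ gives a linear map
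\[
\Phi(x)\colon U\to T'^*,\qquad\alpha\mapsto x^*\tilde\alpha .
\]

\begin{lem}\label{lem:bundle}
Let $\m F$ be a vector bundle of slope $\mu$ on $D$ such that $H^0(\m F)\to\m F_x\oplus\m F_y$ is surjective for two distinct points $x,y$. Then $\gon(D)\leq\mu^2$.
\end{lem}

\begin{proof}
The hypothesis passes to quotients and forces $\mu\geq0$. Replacing $\m F$ by its last Harder--Narasimhan quotient, we may assume that it is semistable, say of rank $n$. Let $m=\lfloor\mu\rfloor+1$, and let $L$ be a line bundle with $h^0(L)=m$ and $h^1(L)=0$. As $\m F$ is generically generated, $h^1(\m F\otimes L)=0$, and so
\[
h^0(\m F\otimes L)=n(\mu+m)<2nm\leq h^0(\m F)\,h^0(L).
\]
Thus the multiplication map has a kernel. This gives $a\leq m$ linearly independent sections of $\m F$ that generate a subsheaf $\m G$ of rank at most $a-1\leq\mu$. The bundle $\m G$ is globally generated and not trivial, so the same is true of $\det\m G$. By semistability, $\deg\m G\leq\mu^2$.
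\end{proof}

\begin{prop}\label{prop:rank}
Let $\rho$ be the maximal rank of $\Phi(x)-\Phi(y)$ over all germs of sections $x,y$. Then
\[
\rho\leq2\gon(D),\qquad\rho\leq2p^{2/3}+1 .
\]
Consequently $\rk(u(x)-u(y))\leq2p^{2/3}+1$ for all $x,y\in D(\KK)$.
\end{prop}

\begin{proof}
The map $\Phi(x)$ depends only on the $1$-jet of $x$. It changes by a map of rank at most one when the jet is replaced by another jet through the same point. By semicontinuity, through a generic pair of points of $D$ there are sections giving rank $\rho$, and then all sections through that pair give rank at least $\rho-2$.

\medskip
\emph{Step I: $\rho\leq2n$, where $n=\gon(D)$.}

\noindent The trace of holomorphic forms under the finite map $q$ restricts to a map
\[
q_*\textstyle\bigwedge^j\m E\to\bigwedge^j(\omega_{\PP^1}\oplus T'^*\otimes\m O_{\PP^1}).
\]
The component in $\bigwedge^jT'^*\otimes\m O_{\PP^1}$ of the trace of $\tilde\alpha_1\wedge\dots\wedge\tilde\alpha_j$ is constant. Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be the sections lying over two generic points of $\PP^1$. We get $\sum_i\bigwedge^j\Phi(x_i)=\sum_i\bigwedge^j\Phi(y_i)$ for all $j$.

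View each $\Phi(x)\in U^*\otimes T'^*$ as an element of degree $2$ in the exterior algebra of $U^*\oplus T'^*$. These elements commute, and we have shown that the $\Phi(x_i)$ and the $\Phi(y_i)$ have the same power sums. By Newton's identities they have the same elementary symmetric functions, whence
\[
\prod_{i=1}^n\big(\Phi(x_i)-\Phi(y_1)\big)=0 .
\]
By the Lefschetz property for symplectic vector spaces, multiplication by an element of $U^*\otimes T'^*$ of rank $m$ is injective in degrees less than $m$. So some factor has rank at most $2n-2$, and $\rho-2\leq2n-2$.

\medskip
\emph{Step II: $\rho\leq2p^{2/3}+1$.}

\noindent We may assume $\rho\geq3$. If $u^*\alpha=0$, then $\tilde\alpha$ is constant, so $\dim u^*U\geq\rho$. Choose sections $x,y$ giving rank $\rho$ through two generic points, which are then separated by $u^*U$. Let $U_0\subset U$ be the subspace, of codimension $2$, where $u^*\alpha$ vanishes at both points. After replacing $T'$ by a subspace of dimension $\rho-2$, we may assume that $\Phi(x)-\Phi(y)$ maps $U_0$ onto $T'^*$.

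Now the constant sections and the $\tilde\alpha$ with $\alpha\in U_0$ span $T'^*\oplus T'^*\subset\m E_x\oplus\m E_y$. The remaining $\tilde\alpha$ span the quotient. Since $\m E$ has rank $\rho-1$ and degree $2p-2$, Lemma \ref{lem:bundle} and Step I give
\[
\rho\leq2\gon(D)\leq2\Big(\frac{2p-2}{\rho-1}\Big)^2 .
\]
Hence $(\rho-1)^3\leq8p^2$. The last assertion follows from \eqref{eq:AJ}, applied at a generic point of a base over which $x$, $y$ and a given null pair are defined.
\end{proof}

\subsection{Normal functions of small rank}\label{subsec:small}
We begin with a vanishing lemma.

\begin{lem}\label{lem:vanishing}
Let $B_1\subset B$ be a smooth irreducible subvariety of codimension at most $\kappa_1$ containing a Hodge generic point. Let $\Theta$ be a closed algebraic $H$-valued one-form on $B_1$ whose projection $\bar\Theta\colon T_{B_1}\to W^*$ has rank at most $\kappa$. If $2\kappa+\kappa_1+1<g$, then $\Theta=0$.
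\end{lem}

\begin{proof}
Shrink $B_1$ so that $\Theta$ and $\bar\Theta$ have constant rank, and let $\m K$ and $P$ be the kernel and the image of $\bar\Theta$. We first show that $\Theta(\m K)=0$. For vector fields $\xi,\xi'$ in $\m K$ we have $\Theta(\xi),\Theta(\xi')\in W$, and closedness gives
\begin{equation}\label{eq:closed}
\theta_\xi\Theta(\xi')-\theta_{\xi'}\Theta(\xi)=\bar\Theta([\xi,\xi'])\in P .
\end{equation}
At a given point, $\m K$ has codimension at most $\kappa+\kappa_1$ in $T_B$. So there is a set $I$ of at most $\kappa+\kappa_1$ indices such that $\m K$ has a basis $\xi^i$, $i\notin I$, with $\xi^i-\partial_i\in\langle\partial_l\rangle_{l\in I}$. Set $\beta_i=\Theta(\xi^i)$ and $P'=P+\langle v_l\rangle_{l\in I}$. By \eqref{eq:theta} and \eqref{eq:closed},
\[
\beta_j(c_i)v_i-\beta_i(c_j)v_j\in P',\qquad i,j\notin I.
\]
Thus $\beta_i(c_j)=0$ whenever $v_j\notin P'+\langle v_i\rangle$. The latter space has dimension less than $g$, so it contains fewer than $g$ of the $v_j$ by Lemma \ref{lem:generic}(2). The function $\beta_i/dt$ therefore has at most simple poles, at fewer than $g$ ramification points. By the same lemma and Riemann--Roch it is constant. It vanishes over $\infty$, so $\beta_i=0$.

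It follows that $\Theta$ has rank $n\leq\kappa$. Suppose $n>0$, and let $\Pi\subset H$ be its image, an algebraic subbundle. Near a Hodge generic point $o$, write $\Theta=dG$ in a flat trivialization of $H$. The fibre $\Lambda$ of $G$ through $o$ has codimension $n$ in $B_1$. Along $\Lambda$ the space $\Pi$ is constant, since it is the tangent space at $G(o)$ to the image of $G$.

Let $\m P\to B_1$ be the bundle of symplectic frames of $H$. The frames whose first vector lies in $\Pi$ form an irreducible subvariety $V$ of codimension $2g-n$. The horizontal leaf through a point of $V$ over $o$ contains a lift of $\Lambda$ that lies in $V$. Since $n<g$, we have $\dim V<\dim\Lambda+\dim\Sp_{2g}$. By Lemma \ref{lem:generic}(3) the monodromy on $B_1$ is dense, so Theorem \ref{teo:AS} applies: $\Lambda$ lies in a subvariety with non-dense monodromy. This contradicts Lemma \ref{lem:generic}(3), because $o\in\Lambda$ and $\dim\Lambda>b-g>3$.
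\end{proof}

\begin{prop}\label{prop:small}
Let $\rho$ be an integer with $24k(\rho+1)\leq g$, and let $\nu\in J(C)(\KK)$ have rank at most $\rho$. Then $N\nu$ is represented, for some integer $N>0$, by a divisor supported on at most $4\rho+1$ fibres of $f$.
\end{prop}

\begin{proof}
Notice that $h\geq24(\rho+1)$. For $\alpha\in W$ set
\[
\varphi(\alpha)=\sum_i\frac{\langle\Theta_\nu(\partial_i),\alpha\rangle}{t-t_i}.
\]
This is a section of $\m N=\m O_{\PP^1}(t_1+\dots+t_b-\infty)$, and $\varphi(\alpha)(s)=\langle\Theta_\nu(\xi_s),\alpha\rangle$.

\medskip
\emph{Step I: there is a rational form $\eta$ with $\varphi(\alpha)=\eta\cdot\alpha$ on a subspace $W_0\subset W$ of codimension at most $k\rho$.}

\noindent Choose a divisor $S=s_1+\dots+s_j$ of distinct finite unbranched points such that the functionals $\alpha\mapsto\varphi(\alpha)(s_a)$ are independent on $H^0(E(-S))$, with $j$ maximal. By \eqref{eq:null}, $j\leq\rho$. Let $W_0\subset H^0(E(-S))$ be their common kernel, and let $E'\subset E(-S)$ be the subsheaf that it generates.

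Since $H^1(E')=0$, we have $h^0(E(-S)/E')\leq j$. A quotient of $E(-S)$ of positive rank has at least $h-j>j$ sections. So $E(-S)/E'$ is torsion, of length at most $j$. Hence $E'\supset E(-A)$ for a divisor $A\geq S$ with $\deg(A-S)\leq\rho$.

Let $s\notin A$ be finite and unbranched. As $W_0\to E_s$ is surjective, our $j$ functionals remain independent on $H^0(E(-S-s))$. By maximality, $\varphi(\alpha)(s)=0$ for all $\alpha$ in the kernel of $W_0\to E_s$. Thus $\varphi\colon W_0\otimes\m O\to\m N$ factors through $E'$. The trace form is non-degenerate, so the resulting map $E'\to\m N$ is $\alpha\mapsto\eta\cdot\alpha$ for a rational form $\eta$ of trace zero.

\medskip
\emph{Step II: the poles of $\eta$ lie on at most $4\rho+1$ fibres, and its polar divisor has degree at most $k(5\rho+3)$.}

\noindent Since $\eta\cdot dt=0$, the form $\eta$ maps all of $f_*\omega_C(-A)$ to $\m N$. We test this on formal sections supported at a single point of a fibre; at $c_i$ we use $dz$ and $z\,dz$. We find that $\eta$, viewed as a section of $\omega_C(f^*A)$, has poles of order at most $3$ over $\infty$, at most simple poles over the $t_i$, and no other poles.

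For $t_i\notin A$, let $\lambda_i\in E_{t_i}^*$ be the functional $\alpha\mapsto\Res_{t_i}(\eta\cdot\alpha)\,dt$. If $\lambda_i$ is a multiple of $v_i$, the same test shows that $\eta$ is regular over $t_i$. Call $i$ \emph{bad} otherwise.

Suppose that $I$ is a set of $2\rho+1$ bad indices. By Lemma \ref{lem:generic}(1), the functionals $v_i,\lambda_i$ for $i\in I$ are independent on $H^0(E(-S))$. So the $\lambda_i$ have rank at least $|I|-j>\rho$ on
\[
U=\{\alpha\in W_0:\ \alpha(c_i)=0\text{ for all }i\in I\}.
\]
But $\lambda_i(\alpha)=\langle\Theta_\nu(\partial_i),\alpha\rangle$ on $W_0$, and $(\langle\partial_i\rangle_{i\in I},U)$ is a null pair. This contradiction shows that there are at most $2\rho$ bad indices. The divisor $A$ has degree at most $2\rho$ and contains at most $\rho$ branch points, and the claim follows.

\medskip
\emph{Step III: a multiple of $\nu$ is supported on the poles $y_1,\dots,y_m$ of $\eta$.}

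\noindent We have $m\leq\kappa_1:=k(4\rho+1)$. Let $W_1\subset W_0$ consist of the forms that vanish at each $y_l$ to order greater than the order of the pole. Its codimension in $W$ is at most $\kappa:=k(10\rho+4)$, and $2\kappa+\kappa_1+1<g$.

Extend all these data over $B$, in such a way that the residues $a_l$ of $\eta$ define a map $B\to\CC^m$ of constant rank. Let $B_1$ be a component of a fibre containing a Hodge generic point. On $B_1$ the residues of $\psi-\eta$ are constant, so $\Theta(\xi)=[\xi(\psi-\eta)]$ is a closed algebraic $H$-valued one-form. By \eqref{eq:var} and Step I, $\langle\Theta(\xi),\alpha\rangle=0$ for $\alpha\in W_1$. Lemma \ref{lem:vanishing} gives $\Theta=0$.

Set $\nu_l=y_l-y_1$. Subtracting from $\eta$ the corresponding forms of the third kind, with coefficients $a_l$, leaves a form $\eta_0$ without residues. Thus
\[
\Theta_\nu=\sum_la_l\Theta_{\nu_l}+\nabla[\eta_0]\qquad\text{on }B_1 .
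\]
Let $\operatorname{cl}(\nu)\in H^1(B_1,H_\ZZ)$ be the obstruction to lifting $\nu$ to a holomorphic section of the Lie algebra bundle of the Jacobian. By the reciprocity law, the periods of $\psi/2\pi i$ are local lifts of $\pm\nu$. So the image of $\operatorname{cl}(\nu)$ in $H^1(B_1,H_\CC)$ is the class of $\pm\Theta_\nu/2\pi i$. Hence $\operatorname{cl}(\nu)$ is a complex, and therefore a rational, combination of the $\operatorname{cl}(\nu_l)$.

We obtain integers $N>0$ and $n_l$ such that $\nu'=N\nu-\sum n_l\nu_l$ lifts to the Lie algebra bundle over $B_1$. Then $\nu'$ is divisible by every integer in the Mordell--Weil group over $\CC(B_1)$. The monodromy on $B_1$ is dense, so there is no constant part, and this group is finitely generated by the Lang--N\'eron theorem. Thus $\nu'=0$ on $B_1$. There are only countably many sections of the form $\nu'$, and every very generic point of $B$ lies on some $B_1$. So one of these sections vanishes on $B$.
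\end{proof}

\section{Main theorem}\label{sec:main}

In this section we prove Theorem C and the following statement. Together with the examples of Section \ref{subsec:examples}, it gives Theorem A.

\begin{theorem}\label{teo:main}
Let $C$ be a very generic $k$-gonal curve of genus $g\geq50^3k^5$, and let $\Omega\subset J(C)$ be a non-standard curve.
\begin{enumerate}
\item If $k\leq3$ and $g(\Omega)\leq p_k(g)$, then $\Omega$ is birational to some $X_\sigma$ with $j(\sigma)=2$.
\item If $k\geq4$ and $g(\Omega)<kg-3k^4$, then $\Omega$ is birational to $X$.
\end{enumerate}
In both cases $g(\Omega)=p_k(g)$.
\end{theorem}

Since $kg\leq(g/50k)^{3/2}$ when $g\geq50^3k^5$, we can treat both theorems at once. Let $u\colon D\to J(C)$ be the normalization of a curve of geometric genus $p\leq(g/50k)^{3/2}$, and set $\rho=\lfloor2p^{2/3}\rfloor+1$. Then
\begin{equation}\label{eq:rho}
24k(\rho+1)\leq\tfrac{24}{25}\,g+48k\leq g .
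\end{equation}

\subsection{The correspondence}
Fix $y\in D(\KK)$. By Propositions \ref{prop:rank} and \ref{prop:small}, for each $x\in D(\KK)$ a multiple $N(u(x)-u(y))$ is supported on at most $4\rho+1$ fibres. The divisors with this property form countably many projective families, and $D(\KK)$ is uncountable. So one integer $N$ and one family work for infinitely many $x$, hence for all $x$. After passing to a finite Galois covering $\Gamma\to D$, we get
\begin{equation}\label{eq:corr}
Nu(x)=\sum_{j=1}^r\ \sum_{f(c)=\tau_j(x)}w_j(c)\,c+\text{const},\qquad r\leq4\rho+1 .
\end{equation}
Here the $\tau_j$ are distinct functions on $\Gamma$, each having $k$ liftings $\Gamma\to C$, and $w_j$ assigns an integer to each lifting of $\tau_j$. All fibres of $f$ are linearly equivalent, so we may assume that each $\tau_j$ is non-constant and each $w_j$ is a weight with minimum $0$.

Apply Corollary \ref{cor:fibres} to the difference between \eqref{eq:corr} and one of its Galois conjugates. It shows that the set of pairs $(\tau_j,w_j)$ is Galois invariant. This set defines a possibly disconnected smooth covering $Y\to D$ of degree $r$, which maps birationally onto a curve in $D\times\PP^1$. Each component $Y_a$ has a map, of some degree $d_a$, onto the curve $C_{w_a}$ of its weight. Set
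\[
M=\sum_ad_am_{w_a},\qquad e=\sum_ad_an_{w_a}=\deg(Y\to\PP^1).
\]
By \eqref{eq:Cw}, $e\leq kM$.

\subsection{Estimate of the genus}

\begin{prop}\label{prop:genus}
We have $r\leq2e$ and
\[
Mb-2re\leq2p-2\leq Mb+2re+e^2 .
\]
\end{prop}

\begin{proof}
\emph{Step I: the liftings $\tilde\alpha$.}

\noindent Work at a generic point $o\in B$, with the null pair \eqref{eq:null} given by generic points $s_1,\dots,s_m$, where $m\leq r$. Let $\delta_1,\dots,\delta_m\in T'^*$ be the basis dual to the $\xi_{s_a}$. For $\alpha\in U$ we have
\[
\xi_{s_a}\alpha=d\Big(\frac{\alpha/dt}{t-s_a}\Big),
\]
because both sides are exact and have the same polar parts. Differentiating the integral of $\alpha$ over the divisor \eqref{eq:corr}, we find that, up to a constant element of $T'^*$,
\begin{equation}\label{eq:lift}
N\tilde\alpha=\sum_{j=1}^r\alpha_{w_j}\varepsilon_j,\qquad\varepsilon_j=d\tau_j+\sum_{a=1}^m\frac{\delta_a}{\tau_j-s_a}.
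\end{equation}
Here the $\tau_j$ are viewed as local functions on $\m D$.

Let $x\colon B\to\m D$ be a germ of section through a generic point of $D$, chosen before the $s_a$. Then $(x^*\varepsilon_j)(\xi_{s_a})=R_j(s_a)$, where
\[
R_j(s)=\sum_i\frac{\partial_i(\tau_j\circ x)}{s-t_i}+\frac1{\tau_j(x)-s}.
\]
Only $R_j$ has a pole at $\tau_j(x)$, so $R_1,\dots,R_r$ are linearly independent. In other words, the vectors $(R_1(s),\dots,R_r(s))$ span $\CC^r$.

\medskip
\emph{Step II: $r\leq2e$.}

\noindent Take $m=r$, so that the $x^*\varepsilon_j$ form a basis of $T'^*$. Let $y$ be a section through another generic point. Since $3r\leq h$, we can choose $\alpha\in U$ vanishing on the fibres over the $\tau_j(y)$, with arbitrary values $\alpha_{w_j}(x)$. So $\Phi(x)-\Phi(y)$ has rank $r$, and $r\leq2\gon(D)$ by Proposition \ref{prop:rank}. The map $D\to\operatorname{Sym}^r\PP^1=\PP^r$ given by $\tau_1+\dots+\tau_r$ has degree $e$, hence $\gon(D)\leq e$.

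\medskip
\emph{Step III: the lower bound.}

\noindent Take $m=r-1$. The $d\tau_j$ do not vanish along $D$, so Step I shows that $\varepsilon_1\wedge\dots\wedge\varepsilon_r\neq0$. For $\beta\in H^0(E(-(2r-2)\infty))$, the forms
\[
\alpha_i=t^{i-1}(t-s_1)\cdots(t-s_{r-1})\,\beta,\qquad i=1,\dots,r,
\]
belong to $U$. The corresponding sums in \eqref{eq:lift} are global sections of $\m E$. Their exterior product is a section of $\det\m E\simeq\omega_D$. By the Vandermonde formula it equals $\prod_j\beta_{w_j}$ times a non-zero factor independent of $\beta$. Hence, for generic $\beta$ and $\beta'$, the function $\prod_j\beta_{w_j}/\beta'_{w_j}$ on $D$ has degree at most $2p-2$.

By Lemma \ref{lem:bpf} and \eqref{eq:Cw}, the zeros and the poles of $\beta_w/\beta'_w$ on $C_w$ are two generic members of a base point free system of degree $m_wb-2rn_w$. When we pull them back to $Y$ and push them forward to $D$, no cancellation occurs. So our function has degree $Mb-2re$.

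\medskip
\emph{Step IV: the upper bound.}

\noindent Let $D_0$ be the normalization of the image of $D$ in $\PP^r$, and let $n=\deg(D\to D_0)$. The image has degree $e/n$, so $n(2g(D_0)-2)\leq e^2$. Let $D_1$ be the normalization of the curve traced in a symmetric product of $C$ by the effective divisor in \eqref{eq:corr}. We have $D\to D_1\to D_0$. The first map is \'etale: indeed $Nu$ factors through $D_1$ and $u$ is birational on its image, so $D$ is a component of the pull-back to $D_1$ of the multiplication by $N$.

The discriminant hypersurface of $\PP^r$ has degree $2r-2$. So the points lying over it contribute at most $(2r-2)e$ to the ramification of $D\to D_0$. At any other point the $\tau_j$ are local holomorphic maps on $D_0$, and the ramification index is at most $2$. It can be $2$ only if some $\tau_j$ takes a value $t_i$ and $w_j$ distinguishes the two sheets meeting at $c_i$. Such a point lies under a point of $Y$ that maps to a ramification point of some $C_{w_a}\to\PP^1$, and there are at most $Mb$ of these. The Riemann--Hurwitz formula gives the bound.
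\end{proof}

\begin{proof}[Proof of Theorem C]
By \eqref{eq:rho} we have $2kr\leq g/3$. Hence $2p-2\geq M(b-2kr)\geq\frac53Mg$, and $M\leq6p/(5g)$. Since $r\leq2e\leq2kM$, Proposition \ref{prop:genus} also gives $|2p-2-Mb|\leq5k^2M^2$. Therefore
\begin{equation}\label{eq:C}
|p-Mg|\leq\tfrac52k^2M^2+kM\leq3k^2M^2 .
\end{equation}
This proves the theorem.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{teo:main}}\label{subsec:conclusion}
Under the hypotheses of the theorem, $M\leq6k/5$. So $M\leq k$ if $k\leq3$, while \eqref{eq:C} gives $M\leq k-1$ if $k\geq4$. In all cases $r\leq2k^2$.

\medskip
\emph{Case I: some weight $w_a$ is not simple.}

\noindent Then $k\geq3$. Suppose first $k\geq4$. Some union of level sets of $w_a$ has $l$ elements, with $2\leq l\leq k-2$. So $Y_a$ maps, with some degree $d$, onto the curve of $l$-element subsets of the fibres. This curve has $\binom{k-2}{l-1}$ ramification points over each $t_i$, and $C_{w_a}$ is unramified above them. Hence $d\binom{k-2}{l-1}\leq M\leq k-1$. This forces $d=1$ and $l\in\{2,k-2\}$, so that $Y_a\simeq X$ and $M\geq k-2$. If $Y_a\to D$ had degree at least $2$, we would have $p\leq(p_k(g)+1)/2$, against \eqref{eq:C}. Thus $D\simeq X$.

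If $k=3$, then $C_{w_a}$ is the Galois closure of $f$, with $m_{w_a}=3$ and genus $3g+1$. The same argument gives $D\simeq C_{w_a}$, which is excluded by $p\leq3g-1$.

\medskip
From now on all weights are simple. Then each $C_{w_a}$ is identified with $C$, and $Y\to C$ has degree $M$.

\medskip
\emph{Case II: $r=1$.}

\noindent We have a map $\gamma\colon D=Y\to C$ of degree $M$ with $Nu=n\gamma+\text{const}$ for some $n\neq0$. We may assume that $N$ and $n$ are coprime. Then $\gamma_*H_1(D,\ZZ)\subset N\cdot H_1(C,\ZZ)$. The index of $\gamma_*H_1(D,\ZZ)$ in $H_1(C,\ZZ)$ is at most $M<2^{2g}$, so $N=1$. Thus $\Omega$ is standard, contrary to the hypothesis.

\medskip
\emph{Case III: $r\geq2$.}

\noindent For generic $x\in D$, the fibre of $Y$ over $x$ maps to a set of $r$ points of $C$ lying in distinct fibres of $f$. We call it the \emph{block} of $x$. A generic $c\in C$ belongs to the blocks of exactly $M$ points of $D$. Write the sum of these blocks as $Mc+R(c)$; the divisor $R(c)$ is effective and does not meet the fibre of $c$.

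Since $\End J(C)=\ZZ$, the class of $R(c)+mc$ is constant for some $m\in\ZZ$. This divisor involves at most $Mr\leq2k^3\leq h$ fibres. By Corollary \ref{cor:fibres}, applied on a covering of $C$, the divisor $R(c)$ is a sum of fibres. Each block meets a fibre at most once, so $M\geq k$. This excludes Case III for $k\geq4$, and proves (2).

Let $k\leq3$, so that $M=k$. Then each fibre in $R(c)$ is met by all the $k$ blocks through $c$, in $k$ different points. We draw two consequences.
\begin{itemize}
\item A generic $x$ is determined by any two points of its block.
\item All blocks through $c$ have the same image $\Sigma(c)\subset\PP^1$.
\end{itemize}
Every point $c'$ over $\Sigma(c)\setminus\{f(c)\}$ shares a block with $c$, so $\Sigma(c')=\Sigma(c)$. Applying this remark to $c'$, we get the same equality for the points over $f(c)$. Thus the sets $\Sigma(c)$ are the classes of an equivalence relation. By L\"uroth's theorem they are the fibres of a map $\pi\colon\PP^1\to\PP^1$ of degree $r$.

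Some reduced fibre of $\pi$ contains exactly one of the $t_i$. Otherwise every $t_i$ would be algebraic over the field generated over $\QQ$ by the $2r+2$ coefficients of $\pi$ and by at most $b/2$ of the $t_i$, which is impossible as $2r+2<b/2$. The monodromy around such a fibre transforms some block into another block that differs from it in exactly one point. By the first consequence above, $r=2$.

So $\pi$ is the quotient by an involution $\sigma$, and $D\simeq X_\sigma$. By Lemma \ref{lem:sigma}, the inequality $p\leq p_k(g)$ forces $j(\sigma)=2$ and $p=p_k(g)$. This proves (1). \qed

\section{Curves of genus at most $2g-2$ on the other strata}

For the hyperelliptic locus, Theorem B is the case $k=2$ of Theorem A. The remaining part is the following proposition.

\begin{prop}
Let $g\geq50^3\cdot3^5$ and let $Z\subset M_g$ be an irreducible closed subvariety containing the trigonal locus. If the Jacobian of a very generic point of $Z$ contains a curve of geometric genus $p\leq2g-2$, then $p=g$.
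\end{prop}

\begin{proof}
Let $C_0$ be a very generic trigonal curve. No two distinct points of $C_0$ differ by a torsion class. Indeed, the coverings of $\PP^1$ with two points of total ramification depend on at most $2g-1$ moduli, while trigonal curves depend on $2g+1$. So the map $C_0\to J(C_0)$, $c\mapsto nc$, is injective for every $n\neq0$.

The curves of genus $p$ form a family over a generically finite covering of an open subset of $Z$. By stable reduction we obtain, over a disc, a family of smooth curves $C_s$ in $Z$ specializing to $C_0$, and a family of stable maps $u_s\colon D_s\to J(C_s)$ of genus $p$. For $s\neq0$, the curve $D_s$ is smooth and $u_s$ is birational on its image.

Since $J(C_0)$ is simple and $p<2g$, exactly one component of $D_0$ is not contracted. By Theorem A its image is a translate of some $nC_0$. By the Riemann--Hurwitz formula its normalization is $C_0$. By the injectivity above, this component is smooth, and each connected component of the union of the contracted components meets it in a single point. Thus, up to translation, $u_0$ is a retraction $D_0\to C_0$ followed by $c\mapsto nc$.

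It follows that $u_{s*}H_1(D_s,\ZZ)\subset nH_1(J(C_s),\ZZ)$, and that $u_s(D_s)$ has $n^2$ times the class of the Abel--Jacobi curve. So $u_s=nu'_s$, where $u'_s$ is birational onto a curve of minimal class. By Matsusaka's criterion \cite[Section 11.8]{BL} this curve has genus $g$.
\end{proof}

\subsection{Some remarks on the range of Theorem A}\label{subsec:remarks}
The curve $X$ exists for every $k\geq4$, and one may ask whether $p_k(g)$ is the optimal bound for all $4\leq k\leq g/2+1$. For a very generic point of $M_g$, with $g\geq6$ even, this would give the value $1+g(5g-14)/8$. We are not able to decide this. The restriction on $k$ comes from comparing the bound $2p^{2/3}+1$ of Proposition \ref{prop:rank} with the range $\rho\leq g/(24k)-1$ of Proposition \ref{prop:small}, for $p$ close to $kg$.

\end{document}
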